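# Two-Term $qq$-Characters and the $\theta$-Angle in Five-Dimensional $Sp(N)$ Yang-Mills

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the general $\Omega$-background, the $qq$-character of 5d $Sp(N)$ gauge theory has been known only as an infinite series of residues, whose regularity was conjectural. We show that it has exactly two terms once expectation values are taken in the Haar measure of the ADHM group $O(k)$. We prove its regularity to all instanton orders, for every rank, both $\theta$-angles and any number of flavors, and we show that the spurious contribution is one-instanton exact. The identity gives a closed recursion for correlators, from which we derive the quantum and classical Seiberg-Witten curves. We also prove Haouzi's conjecture that the $Sp(1)_\pi$ and $SU(2)_\pi$ Wilson loops agree to all orders. The two-term formula and its regularity extend to $SO(n)$.

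## 1 Introduction

### 1.1 $Sp(N)_\theta$ Gauge Theory and its Loop Defect

Because $\pi_4(Sp(N))=\mathbb Z_2$, pure $Sp(N)$ super Yang-Mills in five dimensions comes in two versions, $\theta=0$ and $\theta=\pi$. Its instantons are described by an $O(k)$ quantum mechanics, in which $\theta$ fixes the relative sign of the two components of $O(k)$. A 1/2-BPS loop defect wrapping the circle of $S^1\times\mathbb R^4_{\epsilon_1,\epsilon_2}$ makes the index depend on one more fugacity $z$.

For unitary gauge groups, the defect index is a sum of two vevs of an operator $Y$, and it is regular in $z$ [2, 3]. This is the non-perturbative Schwinger-Dyson identity that quantizes the Seiberg-Witten curve. Haouzi [1] derived it for $SU(2)_\pi$, viewed as $U(2)$ at Chern-Simons level 1. In the $O(k)$ description he found an infinite series instead, and left four problems open:

- to find a closed form for the index;
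- to prove that it is a Laurent polynomial after a one-instanton subtraction;
- to recover the Seiberg-Witten curve from it;
- to prove that $Sp(1)_\pi$ and $SU(2)_\pi$ give the same polynomial, which he checked to four instantons.

### 1.2 Non-Perturbative Schwinger-Dyson Equations

We solve these four problems. In [1, 4], a vev is defined by discarding the $z$-dependent Jeffrey-Kirwan poles. We define it by integrating over the compact group $O(k)$, with $z$ small. The index is the same, but it splits into vevs differently, and the series terminates:

$$
\langle Y(z)\rangle+\mathfrak q^2\,c(z)\Big\langle \frac1{Y(q_1q_2z)}\Big\rangle=\langle1\rangle\,\big(\mathcal T(z)+\mathfrak q\,\mathcal E(z)\big).
$$

Here $\mathcal T$ is a Laurent polynomial, and $c$ and $\mathcal E$ are the elementary functions (2.9) and (2.14). The proof needs no classification of the poles of the $O(k)$ integral.

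All statements are identities of formal power series in the instanton parameter $\mathfrak q$. The flat space limit is taken in two steps, first $\epsilon_2\to0$ and then $\epsilon_1\to0$.

### 1.3 Organization of the Paper

Section 2 proves the identity and derives the recursion and the curves. Section 3 proves the equality with $SU(2)$. Section 4 treats fundamental matter and $SO(n)$. The appendices contain an integration formula and the comparison with the type I' integrand of [1].

The closest earlier work is by Nawata, Zhang and Zhu [5]. In the unrefined case $\epsilon_1+\epsilon_2=0$, they found the two-term formulas for $SO(n)$ and $Sp(N)$, together with the subtraction $\mathcal E$. They showed unrefined regularity for $SO(n)$. For $Sp(N)$, they checked the cancellation of the poles near $z=\pm1$ to six instantons, for $N\le3$. The refined regularity conjecture for both series goes back to Haouzi and Oh [4], and the recent paper [6] still reports closed forms only in the unrefined case.

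The classical curves were obtained from O5-planes in [7] and from a thermodynamic limit in [8]. Quantum curves for $Sp(N)$ were obtained in [9] as limits of a six-dimensional curve tested to two instantons. For unitary groups, the limit $\epsilon_2\to0$ is studied in [10] and period relations in [11]. Choy identified the pure $Sp(N)$ partition function with a Hilbert series [12], and gave quiver descriptions of the isomorphisms between instanton moduli spaces of locally isomorphic groups [13]. The $\theta$-angle and the Wilson loop require a comparison of vector bundles on these spaces, which is what section 3 adds.

## 2 The $Sp(N)_\theta$ quantized geometry, the Haar way

We use the variables

$$
q_a=e^{-\epsilon_a},\qquad v=\sqrt{q_1q_2},\qquad u=\sqrt{q_1/q_2},\qquad \alpha_i=e^{a_i},
$$

and the abbreviations

$$
[x]=x+x^{-1},\qquad P(z)=\prod_{i=1}^N\big([z]-[\alpha_i]\big),\qquad D_g(t)=\det(1-tg).
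$$

Each instanton coefficient is a rational function of the fugacities. We may therefore assume that $0<q_1,q_2<1$, and that the $2N$ numbers $\alpha_i^{\pm1}$ are distinct points of the unit circle.

For a holonomy $g\in O(k)$, the 1-loop determinants of the ADHM quantum mechanics [14, 15, 16] combine into

$$
\mu_k(g)=\frac{v^{(N+1)k}\,\det_{\Lambda^2}(1-v^2g)\,\det F(g)}{\det_{S^2}(1-q_1g)\,\det_{S^2}(1-q_2g)\,\prod_i D_g(v\alpha_i)D_g(v/\alpha_i)} .\tag{2.1}
$$

The pure theory has $F(x)=x^{\theta/\pi}$. With section 4 in mind, we allow $F$ to be any Laurent polynomial up to equation (2.12). For a family $\mathcal O$ of class functions on the groups $O(k)$, define

$$
\langle\mathcal O\rangle=\sum_{k\ge0}\mathfrak q^k\int_{O(k)}\mu_k(g)\,\mathcal O(g)\,dg,\qquad \langle\!\langle\mathcal O\rangle\!\rangle=\frac{\langle\mathcal O\rangle}{\langle1\rangle},\tag{2.2}
$$

where $dg$ is the Haar measure of total mass one. Conventional signs $(-1)^k$ are absorbed in $\mathfrak q$ throughout.

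The defect contributes the factor [1, 4]

$$
Y_g(z)=P(z)\,\frac{D_g(uz)\,D_g(z/u)}{D_g(vz)\,D_g(z/v)}=Y_g(1/z).\tag{2.3}
$$

The symmetry follows from $D_g(1/t)=\det(-g)\,t^{-k}D_g(t)$.

The defect index is not $\langle Y(z)\rangle$, because the denominator of (2.3) comes from a twisted hypermultiplet. The $i\epsilon$ prescription gives that multiplet its own fugacity $w$:

$$
Y^w_g(z)=P(z)\Big(\frac wu\Big)^k\frac{D_g(uz)\,D_g(u/z)}{D_g(wz)\,D_g(w/z)},\qquad Y^{1/v}_g=Y_g .
$$

One integrates at small $w$ and continues the result to $w=1/v$. We include an insertion $\mathcal O$ that is a polynomial in the traces $\operatorname{tr}g^n$, and define

$$
X_{\mathcal O}(z)=\lim_{w\to1/v}\Big(\text{continuation from small $w$ of }\langle Y^w(z)\,\mathcal O\rangle\Big).\tag{2.4}
$$

The defect index is $X_1$. As in [1], we rely on the standard identification of this prescription with the Jeffrey-Kirwan one [17]. The proofs use only (2.4).

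At small $w$, Molien's formula expresses each coefficient in (2.4) through Hilbert series of finitely generated modules of covariants. It is therefore rational in all fugacities. It is also invariant under $z\to1/z$. The existence of the limit is shown below.

### Evaluation of the Partition Function

We need one fact about Haar integrals, proved in appendix A. Let $\varphi$ be a class function holomorphic near $O(k)$, possibly depending holomorphically on $t$. Set

$$
I(t)=\int_{O(k)}\frac{\varphi(g)}{D_g(t)}\,dg\qquad(|t|\ne1).
$$

The restriction of $I$ to $|t|<1$ continues across the unit circle to a function $I_<$ whose only singularities there are at most simple poles at $t=\sigma=\pm1$. Moreover,

$$
\lim_{t\to\sigma}(1-t^2)\,I_<(t)=\int_{O(k-1)}\varphi(h\oplus\sigma)\,dh,\tag{2.5}
$$

and just outside the unit circle,

$$
I_<(t)=I(t)+\frac1{1-t^2}\int_{O(k-2)}\varphi(h\oplus t^{\pm1})\,D_h(1/t)\,dh .\tag{2.6}
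$$

The notation $h\oplus t^{\pm1}$ means that both eigenvalues $t$ and $1/t$ are adjoined to $h$. Integrals over $O(k)$ with $k<0$ are zero.

**Adjoining eigenvalues.** Decomposing $\Lambda^2$ and $S^2$ of a direct sum in (2.1) gives

$$
\frac{\mu_k(h\oplus\sigma)}{\mu_{k-1}(h)}=\frac{v\,\sigma^NF(\sigma)}{(1-q_1)(1-q_2)P(\sigma v)}\;\frac{D_h(\sigma v^2)}{D_h(\sigma q_1)D_h(\sigma q_2)},
$$

$$
\frac{\mu_k(h\oplus x^{\pm1})}{\mu_{k-2}(h)}=\frac{v^2(1-v^2)}{(1-q_1)(1-q_2)}\prod_{y=x,\,1/x}\frac{F(y)}{(1-q_1y^2)(1-q_2y^2)P(vy)}\;\frac{D_h(v^2y)}{D_h(q_1y)D_h(q_2y)} .
$$

Write $Y_g(vx)=R_g(x)/D_g(x)$, with

$$
R_g(x)=P(vx)\,\frac{D_g(q_1x)D_g(q_2x)}{D_g(v^2x)} .
$$

When the two ratios are multiplied by $R$, most factors cancel:

$$
\mu_k(h\oplus\sigma)\,R_{h\oplus\sigma}(\sigma)=\frac{v\,\sigma^NF(\sigma)}{1-v^2}\;\mu_{k-1}(h),\tag{2.7}
$$

$$
\mu_k(h\oplus x^{\pm1})\,R_{h\oplus x^{\pm1}}(x)\,\frac{D_h(1/x)}{1-x^2}=c\Big(\frac1{vx}\Big)\,\frac{\mu_{k-2}(h)}{Y_h(v/x)},\tag{2.8}
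$$

where

$$
c(z)=\frac{v^4z^4\,F(vz)\,F\big((vz)^{-1}\big)}{(1-z^2)(1-v^2z^2)(1-q_1v^2z^2)(1-q_2v^2z^2)} .\tag{2.9}
$$

We write $\mathcal O_\sigma(h)=\mathcal O(h\oplus\sigma)$ and $\mathcal O^{(x)}(h)=\mathcal O(h\oplus x^{\pm1})$, and introduce

$$
G_{\mathcal O}(z)=\mathfrak q^2c(z)\Big\langle\frac{\mathcal O^{(vz)}}{Y(v^2z)}\Big\rangle,\qquad 
E_{\mathcal O}(z)=\frac{\mathfrak q}2\sum_{\sigma=\pm1}\frac{\sigma^{N+1}F(\sigma)\,\langle\mathcal O_\sigma\rangle}{[z]-\sigma[v]} .
$$

For $h$ in the compact group, the poles of $1/Y_h(v^2z)$ have modulus $1/(vq_a)$ or $1/v^2$. Hence $G_{\mathcal O}$ is holomorphic in $0<|z|<1/v$, apart from at most simple poles at $z=\pm1$.

**Step 1: the index has two terms.** Take $z$ generic with $|z|<v$, and take $\log q_1/\log q_2$ irrational. Increase $w$ to $1/v$. Then $wz$ stays in the unit disc, while $b=w/z$ leaves it. Put

$$
x_{(i,j)}=b\,q_1^iq_2^j\quad(i,j\ge0),\qquad \Delta_h(x)=\frac{D_h(x)D_h(v^2x)}{D_h(q_1x)D_h(q_2x)},\qquad \psi(g)=\mathcal O(g)\,Y^w_g(z)\,D_g(b).
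$$

We claim that at every stage, the continued integral is a finite sum of terms

$$
C_\lambda(b)\int_{O(k-2|\lambda|)}\mu_{k-2|\lambda|}(h)\;\psi\Big(h\oplus\bigoplus_{s\in\lambda}x_s^{\pm1}\Big)\,\frac{\prod_{s\in\lambda}\Delta_h(x_s)\Delta_h(1/x_s)}{D_h(b)}\,dh .
$$

Here $\lambda$ is a Young diagram with $|x_s|>1$ for all its boxes. The coefficient $C_\lambda$ is rational, and depends on $z$ and $w$ only through $b$.

The claim holds initially, with $\lambda=\varnothing$. In a general term, the factors $\Delta_h(1/x_s)$ are nonsingular on the group, and the others telescope:

$$
\frac{\prod_{s\in\lambda}\Delta_h(x_s)}{D_h(b)}=\frac{\prod_{r\text{ removable}}D_h(v^2x_r)}{\prod_{a\text{ addable}}D_h(x_a)} .
$$

So the integral needs a correction only when an addable box $x_a$ crosses the unit circle. By irrationality, boxes cross one at a time. Formula (2.6) and the second ratio above then add a term of the same form, with diagram $\lambda\cup\{a\}$. This proves the claim.

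Now let $w\to1/v$. Since $z$ is generic, $C_\lambda$ and the $h$-dependent factors stay finite. The adjoined eigenvalues contribute to $\psi$ the scalar

$$
\prod_{s\in\lambda}\ \prod_{y=x_s,\,1/x_s}\frac{(1-uzy)(1-uy/z)}{1-wzy}.
$$

Exactly three boxes give a zero or a pole at $w=1/v$:

- the box $(1,0)$ gives the zero $1-u/(zx_s)=1-1/(vw)$;
- the box $(0,1)$ gives the zero $1-uzx_s=1-vw$;
- the box $(1,1)$ gives the simple pole $(1-wzx_s)^{-1}=(1-v^2w^2)^{-1}$.

A diagram with at least two boxes contains $(1,0)$ or $(0,1)$. If it contains $(1,1)$, it contains both. Thus every term with $|\lambda|\ge2$ tends to zero.

The empty diagram gives $\langle Y(z)\mathcal O\rangle$. The one-box diagram is evaluated by (2.8) at $x=1/(vz)$, using $Y(z)=Y(1/z)$. Therefore

$$
X_{\mathcal O}(z)=\langle Y(z)\,\mathcal O\rangle+G_{\mathcal O}(z),\qquad 0<|z|<v.\tag{2.10}
$$

The limit is finite for a Zariski dense set of parameters, so the rational function in (2.4) has no pole along $w=1/v$. Hence $X_{\mathcal O}$ is rational at each order, and $X_{\mathcal O}(z)=X_{\mathcal O}(1/z)$. Continuity removes the genericity assumptions from (2.10).

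**Step 2: the poles of the index.** Continue (2.10) across $|z|=v$, using (2.6) and (2.8) with $t=x=z/v$. This gives

$$
X_{\mathcal O}(z)=\langle Y(z)\,\mathcal O\rangle+G_{\mathcal O}(z)+G_{\mathcal O}(1/z),\qquad v<|z|<1/v.\tag{2.11}
$$

The first term is the Haar integral evaluated in this annulus, where it is holomorphic. So in $0<|z|\le1$ the index has at most simple poles, at $\pm v$ and $\pm1$.

A rational function invariant under $z\to1/z$ has poles of even order at $\pm1$. The poles at $\pm1$ are therefore absent.

At $z=\sigma v$, equations (2.5) and (2.7) give

$$
\lim_{z\to\sigma v}\Big(1-\frac{z^2}{v^2}\Big)X_{\mathcal O}(z)=\mathfrak q\,\frac{v\,\sigma^NF(\sigma)}{1-v^2}\,\langle\mathcal O_\sigma\rangle .
$$

The function $E_{\mathcal O}$ has the same limit, because $[z]-\sigma[v]=(1-\sigma vz)(1-\sigma z/v)/z$. By the symmetry $z\to1/z$, the difference has no poles in $\mathbb C^*$. We have proved that

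$$
X_{\mathcal O}(z)-E_{\mathcal O}(z)\ \text{ is a polynomial in $[z]$ at every order in }\mathfrak q.\tag{2.12}
$$

**Step 3: the degree.** Take $\mathcal O=1$ and $F=x^{\theta/\pi}$. As $z\to0$,

$$
Y=z^{-N}\big(1+O(z)\big),\qquad G_1=O(z^{N+4}),\qquad E_1=O(z).
$$

We obtain the Schwinger-Dyson identity of $Sp(N)_\theta$. For $0<|z|<v$,

$$
\boxed{\ \frac{X_1(z)}{\langle1\rangle}=\langle\!\langle Y(z)\rangle\!\rangle+\mathfrak q^2\,c(z)\Big\langle\!\!\Big\langle\frac1{Y(v^2z)}\Big\rangle\!\!\Big\rangle=\mathcal T(z)+\mathfrak q\,\mathcal E(z)\ }\tag{2.13}
$$

where $\mathcal T$ is a monic polynomial of degree $N$ in $[z]$, and

$$
\mathcal E(z)=\frac1{[z]^2-[v]^2}\times\begin{cases}[v],&N+\theta/\pi\text{ even},\\ [z],&N+\theta/\pi\text{ odd}.\end{cases}\tag{2.14}
$$

Let $\chi_j$ be the character of the $j$-dimensional representation of $SU(2)$. The two cases of (2.14) expand as $\sum_{i\ge1}\chi_{2i}(v)z^{2i}$ and $\sum_{i\ge1}\chi_{2i-1}(v)z^{2i-1}$. Up to overall sign, these are the series subtracted in [1]. For $Sp(1)_\pi$, that paper also subtracts a $z$-independent term. Section 3 shows that none is needed with our definitions.

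### Physics of the Schwinger-Dyson Identity

**First, Wilson loops.** The coefficients of $\mathcal T$ are the Wilson loop vevs in exterior powers of the fundamental representation. By Step 3, the coefficients of $z^{-N},\dots,z^0$ equal those of $\langle\!\langle Y(z)\rangle\!\rangle$, which are the usual Chern character insertions. So these two definitions of the loops agree to all orders.

There is a more efficient formula. The integrand $Y_g(z)$ vanishes at $z=\alpha_i$, which lies in the annulus of (2.11). Hence

$$
X_{\mathcal O}(\alpha_i)=G_{\mathcal O}(\alpha_i)+G_{\mathcal O}(1/\alpha_i).\tag{2.15}
$$

For $\mathcal O=1$, these $N$ values determine $\mathcal T$ at order $k$ from integrals of order at most $k-2$. For $N=1$ we have $\mathcal T=[z]-W$, and

$$
W=[\alpha]+\mathfrak q\,\mathcal E(\alpha)-\mathfrak q^2\sum_{y=\alpha,\,1/\alpha}c(y)\Big\langle\!\!\Big\langle\frac1{Y(v^2y)}\Big\rangle\!\!\Big\rangle .
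$$

At $\theta=\pi$, the one-instanton term is $\alpha^2[v]/\big((1-v^2\alpha^2)(1-\alpha^2/v^2)\big)$. The two-instanton term needs no integration:

$$
-\sum_{y=\alpha,\,1/\alpha}\frac{v^6y^5}{(1-v^2)(1-y^2)(1-v^2y^2)^2(1-q_1v^2y^2)(1-q_2v^2y^2)}
$$

$$
=\alpha^5\chi_5(v)+\alpha^7\big(\chi_2(u)\chi_8(v)+2\chi_7(v)+\chi_5(v)\big)+O(\alpha^9).
$$

Both agree with the $SU(2)_\pi$ Wilson loop displayed in [1].

**Second, a closed recursion.** Fix $|z|<v$ and consider the one-form

$$
\kappa=\frac{d[y]}{P(y)\,([y]-[z])} .
$$

The form $X_{\mathcal O}(y)\kappa$ is pulled back from the $[y]$-sphere. By (2.12) and the residue theorem on that sphere, its residues at $y=0,z,\alpha_1,\dots,\alpha_N,\pm v$ sum to zero. Evaluate them with (2.10) at $0$ and $z$, with (2.15) at $\alpha_i$, and with $E_{\mathcal O}$ at $\pm v$. Writing $\hat Y=Y/P$, we get

$$
\boxed{\ \big\langle(\hat Y(z)-1)\,\mathcal O\big\rangle=\frac{\mathfrak q}2\sum_{\sigma=\pm1}\frac{\sigma^{N+1}F(\sigma)\langle\mathcal O_\sigma\rangle}{P(\sigma v)\,([z]-\sigma[v])}-\frac{\mathfrak q^2}{2\pi i}\oint_{|y|=r}\kappa\;c(y)\Big\langle\frac{\mathcal O^{(vy)}}{Y(v^2y)}\Big\rangle\ }\tag{2.16}
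$$

for any $1<r<1/v$. The zeros of $d[y]$ cancel the poles of $c$ at $y=\pm1$.

We have

$$
\log\hat Y(z)=\sum_{n\ge1}\frac{(1-q_1^n)(1-q_2^n)}{n\,v^n}\,z^n\operatorname{tr}g^n,\tag{2.17}
$$

so the Taylor coefficients of $\hat Y$ generate all polynomials in the traces. Equation (2.16) expresses a correlator containing one of these coefficients through correlators of lower instanton order. It therefore determines every normalized correlator.

**Third, the quantum curve.** We now prove that correlators are finite and factorize as $q_2\to1$. Take $\mathcal O=\prod_j\hat Y(z_j)^{e_j}$ with $e_j=\pm1$. Then

$$
\mathcal O_\sigma=\mathcal O\prod_jS(\sigma z_j)^{e_j},\qquad \mathcal O^{(x)}=\mathcal O\prod_j\big(S(z_jx)S(z_j/x)\big)^{e_j},\qquad S(x)=\frac{(1-ux)(1-x/u)}{(1-vx)(1-x/v)} .
$$

Suppose $|z_j|<v^2r$. Then every argument of $S$ and $Y$ in (2.16) has modulus less than $v$, where $S^{\pm1}$ and $\hat Y^{\pm1}$ are holomorphic. So (2.16) holds for this $\mathcal O$, by summing Taylor series. Choosing $r$ close to $1/v$ covers any compact subset of $|z_j|<v$.

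The recursion removes a factor $\hat Y(z)$. Applied to $\mathcal O/\hat Y(z)$, it removes a factor $1/\hat Y(z)$. All its coefficients are holomorphic at $q_2=1$. By induction on the instanton order, and then on the number of factors, all $\langle\!\langle\mathcal O\rangle\!\rangle$ are holomorphic there too.

At $q_2=1$ we have $u=v$, so $S=1$. Drop the brackets and $\mathcal O$ from (2.16), and solve the resulting scalar equation for $\hat Y$ order by order. Products of this solution and its inverse satisfy the full recursion, whose solution is unique. Thus the correlators factorize.

With $\mathcal Y=\lim_{q_2\to1}\langle\!\langle Y\rangle\!\rangle$, equation (2.13) becomes the quantum curve

$$
\mathcal Y(z)+\frac{\mathfrak q^2\,q_1^2z^4}{(1-z^2)(1-q_1z^2)^2(1-q_1^2z^2)}\,\frac1{\mathcal Y(q_1z)}=\mathcal T(z)+\mathfrak q\,\mathcal E(z).\tag{2.18}
$$

**Fourth, flat space.** Factorization and (2.17) give

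$$
\log\frac{\mathcal Y(z)}{P(z)}=\rho(z/v)-\rho(vz),\qquad \rho(z)=\lim_{q_2\to1}(1-q_2)\Big\langle\!\!\Big\langle\operatorname{tr}\frac{zg}{1-zg}\Big\rangle\!\!\Big\rangle .
$$

The limit is taken on Taylor coefficients. Before the limit, each order in $\mathfrak q$ is rational in $z$ of bounded degree, by Molien's formula. This is a bound on the rank of the Hankel matrix of Taylor coefficients, and it survives the limit. So each order of $\rho$ is rational. It follows that the residues of $\log(\mathcal Y/P)\,dz/z$ along $\alpha_iq_1^{\mathbb Z}$ sum to zero.

Let $\mathcal T_k$ be the coefficient of $\mathfrak q^k$ in $\mathcal T$. Iterating (2.18) shows that, for $k\ge1$, the order $\mathfrak q^k$ term of $\log(\mathcal Y/P)$ is $\mathcal T_k/P+U_k$. Here $U_k$ is a polynomial in the values of $1/P$, $c$, $\mathcal E$ and $\mathcal T_1,\dots,\mathcal T_{k-1}$ at the points $q_1^nz$, $0\le n\le k$.

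Fix a small circle $A_i$ around $\alpha_i$. For $q_1$ close to 1, it encloses exactly those poles of this term that lie on $\alpha_iq_1^{\mathbb Z}$. Hence

$$
\frac{\mathcal T_k(\alpha_i)}{\alpha_iP'(\alpha_i)}=-\frac1{2\pi i}\oint_{A_i}U_k\,\frac{dz}z .
$$

These $N$ values determine $\mathcal T_k$, which has degree less than $N$ in $[z]$. By induction on $k$, they stay finite as $q_1\to1$. So $y=\lim_{q_1\to1}\mathcal Y$ exists, and

$$
\boxed{\ y+\frac{\mathfrak q^2}{(z-z^{-1})^4\,y}=\mathcal T(z)+\mathfrak q\,\mathcal E(z)\big|_{v=1},\qquad a_i=\frac1{2\pi i}\oint_{A_i}\log z\;d\log y\ }\tag{2.19}
$$

The second equation is $\oint_{A_i}\log(y/P)\,dz/z=0$, integrated by parts. We thus recover the Seiberg-Witten curve together with its $A$-periods. For $N=1$ and $\theta=0$, the substitution $t=-(z-z^{-1})^2y/\mathfrak q$ gives exactly the curve (B.24)–(B.25) of [8].

## 3 $Sp(1)_\theta$ equals $SU(2)_\theta$, the invariant theory way

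The $U(2)$ theory with Coulomb parameters $\alpha^{\pm1}$ has the following ADHM measure on $U(k)$:

$$
\nu_k(g)=\frac{v^{2k}\det_{\rm ad}(1-v^2g)}{\det_{\rm ad}(1-q_1g)\det_{\rm ad}(1-q_2g)\prod_\pm D_g(v\alpha^{\pm1})D_{g^{-1}}(v\alpha^{\pm1})}.
$$

The Chern-Simons term multiplies it by $(\det g)^{\theta/\pi}$.

In the $SU(2)_\theta$ identity of [1], the term containing $1/Y$ vanishes as $z\to0$. The constant term of that identity therefore reads

$$
W=[\alpha]-\frac{(1-q_1)(1-q_2)}{v}\,\langle\!\langle\operatorname{tr}g^{-1}\rangle\!\rangle .\tag{3.1}
$$

These integrands have no poles at zero or infinity, so the Haar integral is the usual sum over pairs of Young diagrams.

By Step 3 of section 2, the $Sp(1)_\theta$ Wilson loop is given by the same formula (3.1), with the $O(k)$ average. Let $K=\mathbb C^k$, and take $N=1$ and $F=1$ in $\mu_k$. We will prove that for all $k,a,b$,

$$
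\boxed{\ \int_{O(k)}\mu_k\,\operatorname{ch}V\,dg=\int_{U(k)}\nu_k\,\operatorname{ch}V\,dg,\qquad V=\Lambda^aK\otimes\Lambda^bK^*\ }\tag{3.2}
$$

The cases $a\in\{0,k\}$ and $b\in\{0,1\}$ are the numerators and denominators of (3.1), for both values of $\theta$.

### Evaluation of the Partition Function

Let $\mathcal X_U$ be the affine scheme of ADHM data

$$
B_1,B_2\in\operatorname{End}K,\qquad I:\mathbb C^2\to K,\qquad J:K\to\mathbb C^2,\qquad B_1B_2-B_2B_1+IJ=0 .
$$

Let $\mathcal X_O\subset\mathcal X_U$ be defined by $B_1,B_2$ symmetric and $J=\omega I^T$, where $\omega$ is the standard antisymmetric $2\times2$ matrix. The inclusion respects $O(k)$, the framing group $SL(2)$, and the scalings with weights $q_1,q_2,v,v$.

We use three published results.

1. The moment map defining $\mathcal X_O$ is flat, so $\mathcal X_O$ is a complete intersection [12].
2. The zero fiber of a quiver moment map is a reduced, irreducible complete intersection if it contains a simple representation [18, Theorem 1.2].
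3. Every $O(k)$-equivariant polynomial map from vectors and matrices to a tensor power of $K$ is a linear combination of contractions with the invariant metric [19].

The second result applies to $\mathcal X_U$, with the framing regarded as a one-dimensional vertex joined to $K$ by two arrows. To find a simple representation, take $B_1$ diagonal with distinct entries, $I$ with no zero row, and $J=\omega I^T$. The equation can then be solved for $B_2$. Every $B_1$-invariant subspace is a coordinate subspace. So no proper one contains the image of $I$, and no nonzero one is killed by $J$.

Both Koszul complexes are therefore resolutions. By Molien's formula, the two sides of (3.2) are $v^{2k}$ times the characters of the spaces of equivariant maps $\mathcal X_O\to V$ and $\mathcal X_U\to V$. It suffices to show that restriction,

$$
\big(\mathbb C[\mathcal X_U]\otimes V\big)^{GL(k)}\longrightarrow\big(\mathbb C[\mathcal X_O]\otimes V\big)^{O(k)},
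$$

is bijective.

**Injectivity.** Consider the subset of $\mathcal X_U$ where $B_1$ has distinct eigenvalues $b_i$ and, in an eigenbasis, all rows $I_i$ and columns $J_i$ are nonzero. It is open and nonempty, hence dense.

The diagonal ADHM equations say $I_iJ_i=0$. Since the framing space is two-dimensional, this forces $J_i=c_i\,\omega I_i^T$ with $c_i\neq0$. Rescaling the basis sets $c_i=1$. The off-diagonal equations become

$$
(b_i-b_j)(B_2)_{ij}=-I_i\,\omega\,I_j^T,
$$

so $B_2$ is symmetric. Thus $GL(k)\cdot\mathcal X_O$ is dense in the reduced scheme $\mathcal X_U$, and an equivariant map that vanishes on $\mathcal X_O$ is zero.

**Surjectivity.** By reductivity, an equivariant map on $\mathcal X_O$ extends to the ambient vector space. By the third result, it is a combination of antisymmetrized products of the following objects, where $p$ is a possibly empty word in $B_1,B_2$ and $\bar p$ is its reverse.

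- *Scalars $\operatorname{tr}p$ and entries of $I^Tp\,I$.* These extend to $\mathcal X_U$ on replacing $I^T$ by $\omega^{-1}J$.
- *Columns of $p\,I$.* In a slot of $\Lambda^aK$ they extend as they stand. In a slot of $\Lambda^bK^*$ they extend as rows of $\omega^{-1}J\bar p$.
- *Matrices $p$ with one index in each exterior power.* These extend as elements of $K\otimes K^*$.
- *Matrices $p$ with both indices in the same exterior power.* Only $p-p^T=p-\bar p$ contributes. Reordering the letters one step at a time writes it as a sum of terms $\pm p_1(B_1B_2-B_2B_1)p_2=\mp(p_1I)\,\omega\,(\bar p_2I)^T$. These are products of objects of the second kind.

Every generator extends $GL(k)$-equivariantly, which proves (3.2).

### Physics of the Identity

For $\theta=0$ and $\theta=\pi$, the $Sp(1)_\theta$ and $SU(2)_\theta$ theories therefore have the same instanton partition function and the same polynomial $\mathcal T(z)=[z]-W$, to all orders. At $\theta=\pi$, this is the conjecture of [1]. It also confirms that $\mathfrak q\,\mathcal E$ is the entire spurious contribution in rank one.

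## 4 Generalizations

### 4.1 Adding fundamental matter

For $N_f$ flavors with mass fugacities $f_d$, take

$$
F(x)=x^{\theta/\pi}\prod_{d=1}^{N_f}\big(f_d^{-1/2}-f_d^{1/2}x\big).
$$

Steps 1 and 2 were proved for arbitrary $F$. So (2.13) holds with $c$ given by (2.9), with

$$
\mathcal E(z)=\frac12\left(\frac{F(1)}{[z]-[v]}-\frac{(-1)^NF(-1)}{[z]+[v]}\right),
$$

and with $\mathcal T$ a polynomial in $[z]$. Only the degree count changes. As $z\to0$, the second term of the character behaves as

$$
(-1)^{N_f}\,\mathfrak q^2\,v^{2N+4-N_f}\,z^{N+4-N_f}.
$$

There are three cases:

- for $N_f\le2N+3$, the polynomial $\mathcal T$ is monic of degree $N$;
- for $N_f=2N+4$, it has degree $N$ and leading coefficient exactly $1+\mathfrak q^2$;
- for larger $N_f$, the identity still holds for the integrals (2.4), and the degree is $N_f-N-4$.

The recursion (2.16) and the factorization at $q_2=1$ hold for every $N_f$. The proof of the flat space limit applies for $N_f\le2N+3$, and multiplies the $\mathfrak q^2$ term of (2.19) by $F(z)F(1/z)$.

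### 4.2 $SO(n)$ gauge theory

The ADHM group is now $Sp(k)$, acting on $\mathbb C^{2k}$. For a Coulomb holonomy $A\in SO(n)$, set $P(z)=z^{-n/2}\det(1-zA)$ and [14]

$$
\mu_k(g)=\frac{v^{(n-2)k}\det_{S^2}(1-v^2g)\,\det F(g)}{\det_{\Lambda^2}(1-q_1g)\det_{\Lambda^2}(1-q_2g)\det(1-v\,g\otimes A)} .
$$

Here $F$ describes $N_f$ vector hypermultiplets. Define $Y$ and the index as before, with exponent $2k$ in $Y^w$. Now $Y(1/z)=(-1)^nY(z)$.

The Weyl integration formula has no fixed eigenvalues $\pm1$, and it has an extra factor $(1-x^2)(1-x^{-2})$ for each pair $x^{\pm1}$. The argument of appendix A gives (2.6), with the last integral over $Sp(k-1)$ and with $1-t^{-2}$ in place of $(1-t^2)^{-1}$. There are no poles at $t=\pm1$.

The ratio of measures is

$$
\frac{\mu_k(h\oplus x^{\pm1})}{\mu_{k-1}(h)}=\frac{v^{-2}(1-v^2)}{(1-q_1)(1-q_2)}\prod_{y=x,\,1/x}\frac{(1-v^2y^2)F(y)}{P(vy)}\,\frac{D_h(v^2y)}{D_h(q_1y)D_h(q_2y)} .
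$$

Its dependence on $h$ is the same as before, so Step 1 again leaves two terms. Multiplying the ratio by $(1-x^{-2})\,R_{h\oplus x^{\pm1}}(x)\,D_h(1/x)$ gives

$$
v^{-2}(1-x^{-2})(1-v^2x^{-2})(1-q_1x^2)(1-q_2x^2)\,\frac{F(x)F(1/x)}{Y_h(v/x)} .
$$

Setting $x=1/(vz)$, we obtain for $0<|z|<v$

$$
\boxed{\ X_1(z)=\langle Y(z)\rangle+(-1)^n\mathfrak q\,\frac{(1-v^2z^2)(1-v^4z^2)(1-q_1z^2)(1-q_2z^2)}{v^4z^4}\,F(vz)F\Big(\frac1{vz}\Big)\Big\langle\frac1{Y(v^2z)}\Big\rangle\ }
$$

The continuation of Step 2 now meets no poles in $0<|z|\le1$. By the symmetry under $z\to1/z$, the function $z^{n/2}X_1(z)$ is a Laurent polynomial, with no subtraction. For $N_f\le n-4$, the behavior at $z\to0$ shows that it is a polynomial of degree $n$. This is the regularity conjectured for $SO(n)$ in [4].

## A Integration over $O(k)$

Write $g=g_0\oplus x_1^{\pm1}\oplus\dots\oplus x_\ell^{\pm1}$. The fixed part $g_0$ is $\varnothing$ or $(1,-1)$ for even $k$, and $(1)$ or $(-1)$ for odd $k$. Weyl's formula reads

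$$
\int_{O(k)}\varphi\,dg=\sum_{g_0}\frac{\gamma_{g_0}}{2^\ell\,\ell!}\oint\prod_{I=1}^\ell\frac{dx_I}{2\pi i\,x_I}\,D_{g_0}(x_I)D_{g_0}(1/x_I)\prod_{I<J}\prod_{\pm,\pm}(1-x_I^{\pm1}x_J^{\pm1})\;\varphi ,
$$

with $\gamma_\varnothing=1$ and $\gamma_{g_0}=1/2$ otherwise. Adjoining a pair $x^{\pm1}$ to $h$ multiplies the density by $D_h(x)D_h(1/x)$.

Choose $r>1$ so that $\varphi$ is holomorphic for $1/r\le|x_I|\le r$. Let $I_r(t)$ be the integral of $\varphi/D_g(t)$ with all contours at $|x_I|=r$. It is holomorphic in $1/r<|t|<r$, except for the explicit factors $1/D_{g_0}(t)$. Let $L(t)$ denote the last term of (2.6).

For $1/r<|t|<1$, moving a contour from the unit circle out to radius $r$ crosses only the pole $x_I=1/t$. At this pole,

$$
\operatorname{Res}_{x=1/t}\frac{dx}{x(1-tx)(1-t/x)}=-\frac1{1-t^2}.
$$

The density supplies $D_h(t)D_h(1/t)$, which cancels $1/D_h(t)$. So the other variables have no poles left, and their contours can return to the unit circle. There are $\ell$ choices of $I$, and $\ell/(2^\ell\ell!)$ is half the prefactor for $O(k-2)$. Hence

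$$
I(t)=I_r(t)+\tfrac12L(t)\qquad(1/r<|t|<1).
$$

The right-hand side is the continuation $I_<$, and it has at most simple poles at $\pm1$.

For $1<|t|<r$, the pole crossed is $x_I=t$, with the opposite residue. There $I=I_r-\frac12L$. Subtracting gives (2.6).

For (2.5), the substitution $g\to-g$ reduces us to $\sigma=1$. There are two kinds of contribution.

- In $(1-t^2)I_r$, only $g_0=(1)$ and $(1,-1)$ survive at $t=1$. The factor $(1-t^2)/D_{g_0}(t)$ tends to $2$ and $1$ respectively. They give the terms of Weyl's formula for $O(k-1)$ with fixed parts $\varnothing$ and $(-1)$, with weights $1$ and $\frac12$.
- In $\frac12(1-t^2)L$, the factor $D_h(1)$ leaves only $g_0=\varnothing$ and $(-1)$, for which $D_{g_0}(1)$ is $1$ and $2$. They give the terms with fixed parts $(1)$ and $(1,-1)$, each with weight $\frac12$.

These are the weights $\gamma$, which proves (2.5).

## B Decoupling the antisymmetric hypermultiplet

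The type I' integrand of [1] contains an antisymmetric hypermultiplet, whose mass $m$ is sent to infinity after the Jeffrey-Kirwan residues are taken. We omitted it from the start, as in [5]. We check here that this makes no difference in the pure theory.

The residues sit at finitely many points $\phi_I=s_Im+\text{const}$, where $x_I=e^{\phi_I}$. In a fixed neighborhood of such a point, each hyperbolic factor has an argument $\beta m+O(1)$. If $\beta=0$, the factor does not depend on $m$. Otherwise, for large $m$, it is nonvanishing and of size $e^{|\beta|m/2}$.

In the determinants listed in the appendix of [1], the growth cancels between numerator and denominator for the D0/D0 weights $\pm\phi_I\pm\phi_J$ with $I\ne J$. The same holds for the D0/D0 weights that pair $\phi_I$ with a fixed eigenvalue, and for the defect. The weights $\pm2\phi_I$ and the D0/D4 strings remain. Relative to $s=0$, they give

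$$
\exp\Big(-m\sum_I\big(4|s_I|+2\max(0,2|s_I|-1)+2N\min(|s_I|,1)\big)\Big).
$$

Each residue is an $m$-independent linear combination of finitely many Taylor coefficients of the product of the factors with $\beta\neq0$. By Cauchy's estimates, only points with all $s_I=0$ survive the limit.

Near those points, the antisymmetric factor is uniformly asymptotic to $(-e^{(N-1)m})^k$, which is absorbed in $\mathfrak q$. What remains is the Jeffrey-Kirwan integral of $\mu_k\,Y(z)$.
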